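# Total nonnegativity forces planarity: Lam's signature problem on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abenda and Grinevich determined the edge signatures for which Lam's system of relations gives a totally nonnegative point for all positive weights. They assumed that the graph is planar and that every edge lies on a directed path between boundary vertices. We remove both assumptions. For an arbitrary perfectly oriented bicoloured graph, we decide whether such signatures exist, describe them all, and count their gauge classes. Our main theorem is that the image is always an entire positroid cell and that the fibres are contractible. We also prove a converse to Postnikov's parametrization theorem: if no weight is redundant, the graph is a reduced plabic graph up to trivial moves.

## 1. Introduction

A *bicoloured graph* $G$ is a finite loopless graph with boundary vertices $1,\dots,n$ of degree one and internal vertices coloured black or white. Parallel edges and arbitrary internal degrees are allowed. No embedding is assumed. The graph is *plabic* if it can be drawn in a disc with $1,\dots,n$ in order on the boundary.

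We fix a *perfect orientation*: each white vertex has exactly one incoming edge, and each black vertex has exactly one outgoing edge. Let $I$ be the set of boundary sources, $J$ the set of boundary sinks, and $k=|I|$. Paths and cycles are directed and simple. Call $G$ *active* if every edge lies on a directed walk from $I$ to $J$.

Given a *signature* $\epsilon:E\to\mathbb F_2$ and weights $w\in\mathbb R_{>0}^E$, Lam's system [Lam] in the half-edge variables $z_{v,e}$ is
$$
z_{u,e}=(-1)^{\epsilon_e}w_ez_{v,e}\quad(e:u\to v),\qquad
\sum_{e\ni v}z_{v,e}=0\quad(v\text{ white}),\qquad
z_{v,e}=z_{v,e'}\quad(v\text{ black}).
$$
It has *full rank* if arbitrary values at the sinks extend to a unique solution. The boundary values of the solutions then form the kernel of a unique $k\times n$ matrix $A(w)$ with the identity in the columns $I$. This is the matrix used in [AG].

Call $\epsilon$ *admissible* if, for every positive $w$, the system has full rank and all maximal minors of $A(w)$ are nonnegative. Taking row spans then gives a map
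$$\mu:\mathbb R_{>0}^E\to \mathrm{Gr}_{\ge0}(k,n).$$
A *positroid cell* is a nonempty subset of $\mathrm{Gr}_{\ge0}(k,n)$ defined by prescribing exactly which maximal minors vanish.

A gauge transformation of signatures adds $1$ on all edges at an internal vertex. A gauge transformation of weights multiplies the outgoing weights at an internal vertex by $t>0$ and the incoming weights by $t^{-1}$. Neither changes $A$.

### Previous results

Postnikov [Po] proved that the boundary measurement map of a plabic graph has a positroid cell as its image. For reduced graphs it parametrizes the cell. Lam [Lam] asked for a description of the signatures that realize this map. Kasteleyn signs for planar bipartite graphs in a disc were developed in [Sp, AGPR, Ab].

The strongest answer to Lam's question that we know is that of Abenda and Grinevich [AG, Theorems 4.4 and 6.3]. On plabic graphs with internal degrees two and three they construct an admissible signature, for which $\mu$ is Postnikov's map. For their PBDTP graphs, which are in addition active, they prove that up to gauge it is the only signature giving a totally nonnegative $A(w)$ for almost all $w$.

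Boundary measurements of nonplanar graphs are studied in [LPST], among other places. To our knowledge, the nonplanar graphs with an admissible signature have not been characterized, and their images have not been determined.

Three graph-theoretic results are related to our method. Thomassen [Tn] derived planarity from the absence of crossing paths in suitably reduced acyclic digraphs. Iwata and Kakimura [IK] recognize in polynomial time the sign patterns that determine the signs of all maximal minors. Berger, Carter and Seymour [BCS] use the structure theorem for Pfaffian braces, as we do, to reduce a different problem on digraphs to the planar case.

### New results

Put $s_e=(-1)^{\epsilon_e}$ if the tail of $e$ is a black internal vertex, and $s_e=-(-1)^{\epsilon_e}$ otherwise. The sign of a path or cycle is the product of its $s_e$. Let $\sigma(i,j)$ be the number of sources strictly between $i$ and $j$. Two disjoint paths from $I$ to $J$ *cross* if their ends alternate in the cyclic order $1,\dots,n$.

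Let $G^\circ$ be $G$ with all boundary vertices identified. Shrink each strong component of $G^\circ$ to a point, keeping all edges between different components. Let $\beta(G)$ be the first Betti number of the resulting undirected multigraph.

**Theorem 1 (classification).**

(a) A signature is admissible if and only if the following hold.

- **(C)** Every cycle has sign $-1$.
- **(P)** Every path from a source $i$ to a sink $j$ has sign $(-1)^{\sigma(i,j)}$.
- **(X)** No two vertex-disjoint paths from $I$ to $J$ cross.

(b) If $G$ is active and $A(w)$ is totally nonnegative for almost all positive $w$, the signature is admissible.

(c) If admissible signatures exist, they form exactly $2^{\beta(G)}$ gauge classes.

For the existence question, arrange positions $1,\dots,4n$ cyclically and join consecutive positions by arcs in both directions. Call this digraph the *rim*. Identify the boundary vertex $p$ of $G$ with position $4p-3$ if $p\in I$, and with position $4p-2$ if $p\in J$. This gives a digraph $\widehat G$. Let $H(G)$ be the bipartite graph with two vertices $v^+,v^-$ and an edge $v^+v^-$ for each vertex $v$ of $\widehat G$, and an edge $u^+v^-$ for each arc $u\to v$.

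**Theorem 2 (existence).** $G$ has an admissible signature if and only if $H(G)$ is Pfaffian. In polynomial time one can find an admissible signature or decide that there is none.

Let $d(G)$ be the number of edges minus the number of internal vertices. For active $G$, this is the dimension of the space of weights modulo gauge.

**Theorem 3 (main theorem).** Let $\epsilon$ be an admissible signature on any bicoloured graph $G$.

(a) The image of $\mu$ is an entire positroid cell $\mathcal S$, and the fibre over every point of $\mathcal S$ is contractible.

(b) Suppose that $G$ is active and $\dim\mathcal S=d(G)$. This equality holds, for example, if $\mu$ is injective modulo gauge. Then suppressing all bivalent vertices and then contracting all unicoloured edges turns $G$ into a plabic graph with $\dim\mathcal S+1$ faces, that is, a reduced plabic graph.

If $G$ is plabic then $H(G)$ is planar, hence Pfaffian. If $G$ is active then $\beta(G)=0$. So the existence and uniqueness statements of [AG] are a special case. Section 6 gives admissible graphs of arbitrarily large genus. It also shows that the analogue of Theorem 3(a) for other sign patterns of the minors is false.

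## 2. Results that we quote

We call the two vertex classes of a bipartite graph *rows* and *columns*. Edge signs and weights define a matrix $K$, whose $(p,q)$ entry is the sum of $s_ew_e$ over the edges $pq$. For a graph with a perfect matching, a signing is *Kasteleyn* if all terms of $\det K$ have the same sign. The graph is *Pfaffian* if it has such a signing. Planar graphs are Pfaffian [Ka]. A Kasteleyn signing can be found, or shown not to exist, in polynomial time [RST, McC].

A *brace* is a connected simple bipartite graph, with equally many rows and columns, that satisfies the following condition.

> $(*)$ Every nonempty set $U$ of rows either has at least $|U|+2$ neighbours or has all columns as neighbours.

This is equivalent to 2-extendability [RST, 3.1], so it also holds with rows and columns exchanged.

Robertson, Seymour and Thomas [RST] and McCuaig [McC] proved that a Pfaffian brace is either the Heawood graph or is obtained from planar braces by repeated *trisums*; see also [Th]. A trisum glues three graphs along a circuit of length four whose complement has a perfect matching, and may delete edges of that circuit. Each of the three graphs has a vertex outside the circuit. Since the Heawood graph has girth six, we obtain the following.

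**Fact A.** Let $H$ be a nonplanar Pfaffian brace containing a circuit of length four. Then there is a set $X$ of two rows and two columns such that $H-X$ has a perfect matching and at least three components.

Call continuous maps $f:W\to Y$ and $f':W'\to Y$ *stably equivalent* if some homeomorphism $W\times\mathbb R^a\to W'\times\mathbb R^b$ commutes with the maps to $Y$. Call $f$ a *stable projection onto* $\mathcal S\subseteq Y$ if it is stably equivalent to the inclusion of $\mathcal S$. Then its image is $\mathcal S$. Each fibre $\Phi$ over $\mathcal S$ satisfies $\Phi\times\mathbb R^a\cong\mathbb R^b$, so it is contractible.

Products of stable projections are stable projections. If $\varphi:W\to W'$ is a stable projection onto $W'$, then $f'\circ\varphi$ is stably equivalent to $f'$. Forgetting a weight and adding two positive weights are stable projections.

**Fact B.** Postnikov's boundary measurement map of a perfectly oriented plabic graph is a stable projection onto a positroid cell.

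This follows from [Po, Theorems 12.1 and 12.7]. The graph is related to a reduced one by moves and reductions that preserve the measurement. For a reduced graph, the measurement is a homeomorphism from weights modulo gauge onto a cell. Modulo gauge, each move acts by a homeomorphism, and each reduction either adds two weights or discards irrelevant weights.

## 3. Networks and the proof of Theorem 1

A *network* $D$ is a finite digraph with arc signs $s_e$ and terminals $1,\dots,n$. The terminals are divided into sources $I$, which have no incoming arcs, and sinks $J$, which have no outgoing arcs. The other vertices are internal. Loops, parallel arcs and terminals of any degree are allowed.

Put $T_{uv}=\sum_{e:u\to v}s_ew_e$ and consider the system
$$x_u=\sum_vT_{uv}x_v\qquad(u\notin J).\tag{1}$$
It is uniquely solvable for given sink values exactly when $F=\det(\mathrm{Id}-T)\neq0$. In that case $x_i=\sum_{j\in J}M_{ij}x_j$ for $i\in I$, where $M$ is the $I\times J$ block of $(\mathrm{Id}-T)^{-1}$. Let $A$ have the identity in the columns $I$ and $M$ in the columns $J$. Define admissibility, $\mu$, $d(D)$, $D^\circ$, $\widehat D$ and $H(D)$ as above. Call $D$ *active* if $D^\circ$ is strongly connected. For bicoloured graphs this agrees with the earlier definition.

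Lam's system is the case $D=G$. At a black vertex, let $x_v$ be the common half-edge value. At a white vertex or a sink, let it be the value on the incoming half-edge. At a source, put $x_i=-z_{i,e}$. Eliminating the other variables gives (1), with the same matrix $A$.

For a $k$-subset $L$ of the terminals, an *$L$-flow* is a family of vertex-disjoint paths and cycles whose paths join $I\setminus L$ bijectively to $L\setminus I$. For a flow $f$, let $w(f)$ be the product of its weights and $\mathrm{cr}(f)$ the number of its crossing pairs of paths. Write $\sigma(P)=\sigma(i,j)$ for a path $P$ from $i$ to $j$. The next identity is standard; compare [Ta] and [Po, §5].

**Lemma 4.** The maximal minors of $A$ satisfy
$$
F\,\Delta_L(A)=\sum_{L\text{-flows }f}(-1)^{\mathrm{cr}(f)}\,w(f)\prod_{\text{paths }P\in f}(-1)^{\sigma(P)}s(P)\prod_{\text{cycles }C\in f}\bigl(-s(C)\bigr).\tag{2}
$$
For $L=I$ this is an expansion of $F$.

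*Proof.* By Jacobi's identity, $F\det M[I\setminus L,L\setminus I]$ is a signed minor of $\mathrm{Id}-T$. Expanding it gives one term for each $L$-flow. Each path contributes $s(P)w(P)$, each cycle contributes $-s(C)w(C)$, and the term carries the sign of the bijection defined by the paths. Extend this bijection by the identity on $I\cap L$ to $\pi:I\to L$. In $\Delta_L(A)$ its sign is $(-1)^{\mathrm{inv}(\pi)}$.

For distinct sources $i,i'$ put $j=\pi(i)$ and $j'=\pi(i')$. Consider
$$(i-i')(j-j'),\qquad (i-i')(j-i'),\qquad (i-i')(i-j').$$
These are negative, respectively, when the pair is inverted, when $i'$ lies between $i$ and $j$, and when $i$ lies between $i'$ and $j'$. Their product is negative exactly when the chords $ij$ and $i'j'$ cross. Summing over pairs gives $\mathrm{inv}(\pi)\equiv\mathrm{cr}(f)+\sum_P\sigma(P)\pmod 2$. ∎

**Proof of Theorem 1.** The proof applies to every network.

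(a) Under (C), (P) and (X), every term of (2) is positive. The empty flow gives $F\ge1$, so the network is admissible.

Conversely, assume admissibility. The polynomial $F$ has no zero on the open orthant, and $F(0)=1$. Hence $F$ and all the polynomials $F\Delta_L(A)$ are nonnegative on the closed orthant. For weights supported on a cycle $C$ we have $F=1-s(C)w(C)$, which gives (C). Evaluating (2) at weights supported on one path gives (P). Evaluating it at weights supported on two disjoint paths then gives (X).

(b) By continuity, $A$ is totally nonnegative wherever $F\ne0$. It therefore suffices to prove (C), which implies $F>0$.

Suppose that $s(C)=1$, and let $e:u\to v$ be an arc of $C$. Let $N$ be the matrix $(\mathrm{Id}-T)^{-1}$ of $D-e$. The rank-one update formula gives
$$M_{ij}=N_{ij}+\frac{s_ew_eN_{iu}N_{vj}}{1-s_ew_eN_{vu}}.$$
Choose a source $i$ with a path to $u$, and a sink $j$ with a path from $v$. These paths avoid $e$, so $N_{iu}$ and $N_{vj}$ are nonzero rational functions.

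With weight $1$ on $C-e$ and $0$ elsewhere, $N$ is defined and $s_eN_{vu}=1$. So there are nearby positive weights on $D-e$ with $s_eN_{vu}>0$ and $N_{iu}N_{vj}\ne0$. As a function of $w_e>0$, the entry $M_{ij}$ then has a simple pole and takes both signs. This is impossible, because $(-1)^{\sigma(i,j)}M_{ij}$ is a maximal minor of $A$.

(c) The cycles of $D^\circ$ are exactly the cycles of $D$ and the paths from $I$ to $J$. By (a), adding $g:E\to\mathbb F_2$ to an admissible signature preserves admissibility exactly when $g$ sums to zero on every cycle of $D^\circ$.

Functions $g$ modulo gauge form the dual of the undirected cycle space $\mathcal Z$ of $D^\circ$ over $\mathbb F_2$. By an ear decomposition, the directed cycles of a strongly connected digraph span its cycle space. So the directed cycles of $D^\circ$ span the direct sum $\mathcal Z'$ of the cycle spaces of its strong components. The number of classes is therefore $2^{\dim\mathcal Z-\dim\mathcal Z'}=2^{\beta}$. ∎

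The same spanning fact shows that two signings of a strongly connected digraph that agree on all cycles differ by *switchings*. A switching reverses the signs of all non-loop arcs at one vertex.

## 4. The closure and the proof of Theorem 2

In $H(D)$, take the vertices $v^+$ as rows and the vertices $v^-$ as columns. By changing the signs of rows, we may give every edge $v^+v^-$ the sign $-1$. The expansion of $\det(T-\mathrm{Id})$ then shows that Kasteleyn signings of $H(D)$ correspond to *odd* signings of $\widehat D$, meaning those in which every cycle is negative.

The rim contributes a prism to $H(D)$. Its *inner circuit* is $1^+,2^-,3^+,\dots,(4n)^-$. Its *outer circuit* is $1^-,2^+,3^-,\dots,(4n)^+$. Sources occupy odd positions and sinks occupy even positions, so the rest of $H(D)$ attaches only to the inner circuit.

Define the *standard signs* on the rim as follows. Give sign $+1$ to arcs leaving odd positions and $-1$ to arcs leaving even positions. Then reverse the signs of both arcs between $4n$ and $1$. This signing of the rim is odd. Counting negative arcs shows that both rim paths from a sink $j$ to a source $i$ have sign $-\operatorname{sgn}(j-i)$.

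Put $\tau(p)=(-1)^{|I\cap[1,p]|}$. For $i\in I$ and $j\in J$,
$$(-1)^{\sigma(i,j)}=\tau(i)\tau(j)\operatorname{sgn}(j-i).$$
Define a signing $\hat s$ of $\widehat D$ by multiplying the signs of the arcs of $D$ at each terminal $p$ by $\tau(p)$, and using the standard signs on the rim. Condition (P) now says that every path from $I$ to $J$, closed up along the rim, is negative for $\hat s$.

**Lemma 5.** $D$ is admissible if and only if $\hat s$ is odd.

*Proof.* Suppose that $\hat s$ is odd. Then (C) and (P) hold. Suppose that disjoint paths $P:i\to j$ and $P':i'\to j'$ cross. After exchanging them if necessary, their ends occur in the cyclic order $i,i',j,j'$. Let $\alpha:i'\to j$, $\gamma:j\to j'$ and $\delta:j'\to i$ be the rim paths in this direction, and denote reversal by a bar. The three cycles
$$P\gamma\delta,\qquad P'\bar\gamma\bar\alpha,\qquad P\bar\alpha P'\delta$$
are negative. The product of their signs is $\hat s(\gamma)\hat s(\bar\gamma)=(-1)^{|\gamma|}$. This equals $1$, because both ends of $\gamma$ are at even positions. The contradiction proves (X).

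Conversely, assume (C), (P) and (X), and let $C$ be a cycle of $\widehat D$. If $C$ avoids the rim, it is negative by (C). Otherwise it consists of rim arcs and vertex-disjoint paths of $D$ from $I$ to $J$. Replace each of these paths by a single arc of the same sign, and let $Y$ be the rim together with these arcs.

By (X), the bipartite graph of $Y$ is the prism with noncrossing chords of its inner circuit. It is planar, so $Y$ has an odd signing. After switchings, this signing is standard on the rim. Each chord $i\to j$ must then have sign $\operatorname{sgn}(j-i)$. By (P), this is the sign it inherited from $\hat s$. Hence $C$ is negative. ∎

**Proof of Theorem 2.** An admissible signature gives an odd signing of $\widehat G$ by Lemma 5. Conversely, any odd signing can be switched to be standard on the rim. It then has the form $\hat s$, and $s$ is admissible by Lemma 5. These conversions take polynomial time. Parallel edges can be given equal signs, so the algorithm of [RST, McC] applies. ∎

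## 5. Proof of Theorem 3

Write $D\sim D'$ if two admissible networks have stably equivalent maps $\mu$.

### Bipartite form

A *bipartite network* is a signed bipartite multigraph in which the sources $I$ are rows, the sinks $J$ are columns, and the remaining *internal* vertices induce a subgraph with a perfect matching. Let $K_0$ be the internal block of $K$. Define $M$ to be the Schur complement of $K_0$ in $K$. Define $A$, $\mu$, $d$ and admissibility as before, with $\det K_0$ in place of $F$.

A network $D$ gives a bipartite network $B(D)\subset H(D)$. It has a row $v^+$ for each non-sink and a column $v^-$ for each non-source. Each arc $u\to v$ gives an edge $u^+v^-$ of the same sign. Each internal vertex gives an edge $v^+v^-$ of sign $-1$.

Dividing each internal row $v^+$ by the weight of $v^+v^-$ turns $K$ into a submatrix of $T-\mathrm{Id}$, and does not change the Schur complement. So $B(D)$ is admissible exactly when $D$ is, and then $B(D)\sim D$. Also $d(B(D))=d(D)$.

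Conversely, choosing an internal perfect matching writes any bipartite network as some $B(D)$, up to the signs of internal rows. We may therefore pass freely between the two forms.

If every connected component contains a terminal, the weight gauge group acts freely. In that case
$$\dim(\operatorname{image}\mu)\le d.\tag{3}$$

Finally, let $G(D)$ be the bicoloured graph obtained from $B(D)$ by colouring rows white and columns black, and attaching a pendant boundary edge at each terminal. Orient $u^+\to v^-$ along arcs and $v^-\to v^+$ at internal vertices. Orient the pendant edges into the sources and out of the sinks. This orientation is perfect, and its flows are those of $D$.

### The induction

We prove the following statement, which contains Theorem 3(a).

**Proposition 6.** For every admissible network $D$, the map $\mu$ is a stable projection onto a positroid cell.

*Proof.* We use induction on the number of internal vertices, and then on the number of arcs, for all $n$ simultaneously. We also record how $d$ changes, for use in Theorem 3(b). By Theorem 1(a), deleting arcs or internal vertices preserves admissibility.

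**Step 0: inactive vertices.** For small weights, $M_{ij}$ is the generating function of signed walks from $i$ to $j$. Deleting internal vertices that lie on no walk from $I$ to $J$ therefore leaves the rational function $M$ unchanged. So we may assume that $D$ is active.

**Step 1: loops and parallel arcs.** A loop $e$ at $v$ has sign $-1$. Delete it and divide the weights of the other arcs leaving $v$ by $1+w_e$. This preserves the solutions of (1).

Two parallel arcs have the same sign. Indeed, one of them lies on a cycle of $D^\circ$, and we can substitute the other and apply (C) or (P). Merge the two arcs and add their weights.

Both maps on weights are stable projections onto the new orthant. Each gives a smaller active network $D'\sim D$ with $d(D')=d(D)-1$.

**Step 2: bottlenecks.** Suppose that $S$ is a nonempty set of internal vertices, that $u\notin S$, and that every arc with tail in $S$ has its head in $S\cup\{u\}$.

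By (C), $F_S=\det(\mathrm{Id}-T[S,S])$ is positive. The equations at $S$ give $x_v=c_vx_u$ for $v\in S$, where $c_v$ depends only on arcs with tail in $S$. The expansion used in Lemma 4, together with (C), gives
$$F_Sc_v=\sum_{P,\,\mathcal C}s(P)\,w(P)\,w(\mathcal C).\tag{4}$$
Here $P$ runs over the paths from $v$ to $u$ within $S\cup\{u\}$, and $\mathcal C$ over the families of disjoint cycles in $S$ that avoid $P$. At least one such $P$ exists, because $D$ is active.

Let $e:y\to v$ be an arc with $y\notin S$ and $v\in S$. We claim that $c_v$ is nonzero and has constant sign. Choose a path $Q$ from $u$ to $y$ in $D^\circ$, trivial if these vertices coincide there. It avoids $S$, since it could leave $S$ only by returning to $u$. Thus $QeP$ is a cycle of $D^\circ$ for every $P$ in (4). Either all of these are cycles of $D$, or all are paths from $I$ to $J$ with the same ends. By (C) or (P), $s(P)$ is independent of $P$. This proves the claim.

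Form $D'$ by deleting $S$ and replacing each such $e$ by an arc $y\to u$, of sign $s_e\operatorname{sgn}(c_v)$ and weight $w_e|c_v|$. Let $\varphi$ be this map on weights. Together with the weights of the arcs with tail in $S$, it is a homeomorphism onto a product of orthants. Elimination gives
$$F=F_S\cdot(F'\circ\varphi),\qquad M=M'\circ\varphi.$$
Hence $D'$ is admissible and $D'\sim D$. It is active and has fewer internal vertices. Moreover,
$$d(D)-d(D')=\#\{\text{arcs with tail in }S\}-|S|\ge0.$$
If equality holds, the arcs with tail in $S$ form a tree directed towards $u$, and $D'$ is obtained by contracting them.

The same argument applies with all arcs reversed. Reversal transposes $T$ and $M$, and we used (P) only to know that the sign of a path depends only on its ends.

**Step 3: the closure is a brace.** We may now assume that none of the preceding reductions applies. No two terminals are consecutive on the rim, so $H=H(D)$ is simple. Since $D$ is active, $\widehat D$ is strongly connected.

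We claim that $\widehat D-u$ is strongly connected for every vertex $u$. The rim minus $u$ is strongly connected. Every internal vertex $v\ne u$ reaches a sink in $D-u$, since otherwise Step 2 would apply to the set of vertices that it reaches. Similarly, $v$ is reached from a source in $D-u$. This proves the claim.

For a vertex set $S$ of $\widehat D$, the neighbours of the rows $S^+$ are the columns belonging to $S$ and to its out-neighbours. The claim therefore implies $(*)$. So $H$ is a brace, and it is Pfaffian by Lemma 5.

**Step 4: $H$ is planar.** The prism is 3-connected. In a drawing of $H$, its faces are therefore bounded by the inner circuit, the outer circuit and the side quadrilaterals.

Consider an edge of $B(D)$ between two terminals, or a component of the subgraph of $B(D)$ on its internal vertices. Since $D$ is active, each of these attaches to a source and to a sink. These are nonconsecutive vertices of the inner circuit, and only the inner face of the prism contains both. Hence $B(D)$ lies in the closed inner face, and $G(D)$ is plabic.

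By Theorem 1(a), formula (2) reads
$$\Delta_L(A)=\frac{\sum_{L\text{-flows}}w(f)}{\sum_{I\text{-flows}}w(f)}.$$
By Talaska's theorem [Ta, Theorem 1.1], this is exactly the formula for Postnikov's boundary measurement of $G(D)$, with the pendant edges and the edges $v^-v^+$ gauged to weight $1$. Fact B completes this case.

**Step 5: $H$ is nonplanar.** The prism contains a circuit of length four. Fact A gives a set $X=\{p_1,p_2,q_1,q_2\}$, where the $p_a$ are rows and the $q_b$ are columns. Every component of $H-X$ has a perfect matching.

*Claim 1. Let $Z$ be a component of $H-X$. Every vertex of $X$ has a neighbour in $Z$. For all $a,b$, the set $Z\cup\{p_a,q_b\}$ has a perfect matching that does not use an edge $p_aq_b$.*

A nonempty set $U$ of rows of $Z$ has all its neighbours in $Z\cup\{q_1,q_2\}$. The other components contain columns, so $(*)$ gives at least $|U|+2$ neighbours. Taking all rows of $Z$ shows that $q_1$ and $q_2$ have neighbours in $Z$. By symmetry, so do $p_1$ and $p_2$. Each such $U$ also has at least $|U|+1$ neighbours in $Z\cup\{q_b\}$. So Hall's condition holds for $U$, for $U\cup\{p_a\}$ and for $\{p_a\}$, without using $p_aq_b$.

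*Claim 2. At least two components of $H-X$ avoid the prism.*

Write $o_r$ and $\iota_r$ for the outer and inner vertices at position $r$. Suppose that $o_r\in X$. Its only neighbours in $H$ are $o_{r-1}$, $o_{r+1}$ and $\iota_r$. By Claim 1, they lie in three different components. The vertex $\iota_{r\pm1}$ is adjacent to both $\iota_r$ and $o_{r\pm1}$, so it lies in $X$. Then $o_r,\iota_{r-1},\iota_{r+1}$ are three vertices of $X$ in the same class, which is impossible.

Thus $X$ avoids the outer circuit, and the prism minus $X$ lies in a single component $Z_0$. This proves Claim 2.

Choose two other components $Z_1$ and $Z_2$. They consist of internal vertices of $B(D)$, and all edges meeting them belong to $B(D)$. In particular, $X\subset V(B(D))$.

Give $H$ the Kasteleyn signing of Lemma 5, with matrix $K$. Write $K[Y]$ for the submatrix on a vertex set $Y$. For each component $Z$ define the $2\times2$ matrix
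$$N^Z=-K[\{p_1,p_2\},Z]\;K[Z]^{-1}\,K[Z,\{q_1,q_2\}],$$
and write $N^t=N^{Z_t}$.

*Claim 3. For positive weights, $\det K[Z]$ never vanishes. There are signs $\theta_{ab}$ with $\theta_{11}\theta_{22}=-\theta_{12}\theta_{21}$ such that $\theta_{ab}N^t_{ab}>0$ for $t=0,1,2$ and all positive weights.*

If $H-Y$ has a perfect matching, then all terms of $\det K[Y]$ have the same sign, because they extend by a common matching to terms of $\det K$. There are at least three components, so by Claim 1 this applies to $Y=Z$ and to $Y=Z\cup\{p_a,q_b\}$.

Up to a fixed sign, $N^Z_{ab}\det K[Z]$ is the determinant on $Z\cup\{p_a,q_b\}$ with the $(p_a,q_b)$ entry set to zero. It has at least one term by Claim 1. Hence $\det K[Z]$ and $N^Z_{ab}$ are nonzero and have constant signs. Let $\theta^t_{ab}$ be the sign of $N^t_{ab}$.

The Schur complement formula gives
$$\det K=\pm\prod_Z\det K[Z]\cdot\det\Bigl(K[X]+\sum_ZN^Z\Bigr).$$
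Take distinct $t,t'\in\{0,1,2\}$, and put $a'=3-a$ and $b'=3-b$. Set to zero the weights of all edges meeting $X$, except those between $\{p_a,q_b\}$ and $Z_t$ and those between $\{p_{a'},q_{b'}\}$ and $Z_{t'}$. The last determinant becomes $(-1)^{a+b}N^t_{ab}N^{t'}_{a'b'}$. Since $\det K$ cannot take both signs at nonnegative weights, the sign
$$(-1)^{a+b}\,\theta^t_{ab}\,\theta^{t'}_{a'b'}$$
is independent of $a$, $b$ and $t\ne t'$. Comparing two values of $t$, with $t'$ the third index, shows that $\theta^t_{ab}$ does not depend on $t$. Comparing $(a,b)=(1,1)$ with $(1,2)$ then proves Claim 3.

*Claim 4. For $t=1,2$, the map from the weights of the edges meeting $Z_t$ to the four numbers $|N^t_{ab}|$ is a stable projection onto $\mathbb R^4_{>0}$.*

These edges form a bipartite network with internal vertex set $Z_t$ and terminals $p_1,q_1,p_2,q_2$, numbered $1,2,3,4$. Its matrix $M$ is $N^t$. The product of the four $\theta_{ab}$ is $-1$. So after changing the signs of some terminal rows and columns, its matrix $A$ has the sign pattern
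$$\begin{pmatrix}1&+&0&-\\0&+&1&+\end{pmatrix}.$$
The matrices with this pattern represent exactly the top cell of $\mathrm{Gr}_{\ge0}(2,4)$. This network is therefore admissible. It has fewer internal vertices than $B(D)$, so the induction hypothesis gives Claim 4.

Now return to the original signs of $B(D)$. They differ from those of $H$ only by sign changes of terminal rows and columns, so $N^1$ and $N^2$ still have a common sign pattern. Form $B'$ by deleting $Z_1\cup Z_2$ from $B(D)$ and adding four edges $p_aq_b$ with these signs. Give them the weights $|N^1_{ab}|+|N^2_{ab}|$, and keep all other weights. By Claim 4, this map $\varphi$ is a stable projection onto the weight orthant of $B'$.

The matrix of $B'$ at $\varphi(w)$ is the Schur complement of the block $Z_1\cup Z_2$ in the matrix of $B(D)$. Hence
$$\det K_0=\pm\det K[Z_1]\,\det K[Z_2]\cdot(\det K_0'\circ\varphi),\qquad M=M'\circ\varphi.$$
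So $\det K_0'$ never vanishes. In particular, the internal vertices of $B'$ have a perfect matching. Thus $B'$ is an admissible bipartite network with $B'\sim D$. It has fewer internal vertices than $B(D)$, which completes the induction. ∎

### Proof of Theorem 3(b)

First we show that Step 5 strictly lowers $d$. Let $m_t$ be the number of edges meeting $Z_t$. By $(*)$, every vertex of $H$ has degree at least three. By Claim 1, at least four edges join $Z_t$ to $X$. So $2m_t\ge3|Z_t|+4$. Since $|Z_t|\ge2$, this gives $m_t-|Z_t|\ge3$, and therefore
$$d(B')\le d(D)+4-6<d(D).$$
Every component of $B'$ still contains a terminal, because the four new edges connect $X$.

Now let $G$ be active with $\dim\mathcal S=d(G)$. Apply Steps 1 and 2 for as long as possible, ending at a network $D$. All the networks obtained are active and have image $\mathcal S$. By (3), $d$ never decreases. So $D$ is obtained from $G$ only by contracting arcs that are the unique outgoing arc, or the unique incoming arc, of an internal vertex. By (3) again, Step 5 cannot apply to $D$. Hence Step 4 applies, and $G(D)$ is plabic.

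Applying the construction $G(\cdot)$ to the original graph only inserts bivalent vertices. Contracting the unique arc $v\to u$ leaving an internal vertex $v$ corresponds to suppressing the bivalent vertex $v^+$ and then contracting the black edge $v^-u^-$. The case of an incoming arc is symmetric. All internal degrees stay at least two.

For a bicoloured graph $\Gamma$, let $\Gamma^\flat$ be the result of suppressing all bivalent vertices and then contracting all unicoloured edges. The operations above do not change $\Gamma^\flat$. Indeed, contracting a unicoloured edge with a bivalent end is a suppression, and every other unicoloured edge is contracted in forming $\Gamma^\flat$. Therefore $G^\flat=G(D)^\flat$, and this graph is plabic.

All these operations preserve $d$, and every component meets the boundary. By Euler's formula, $G^\flat$ has $d(G)+1=\dim\mathcal S+1$ faces. ∎

## 6. Examples

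**Admissible graphs have unbounded genus.** Take sources $1,3$ and sinks $2,4$. For $t=1,\dots,r$, add vertices $a_t,b_t$ and arcs
$$1\to a_t\to2,\qquad 3\to b_t\to4,\qquad a_t\to b_t,\qquad b_t\to a_t.$$
Give the arcs $a_t\to b_t$ sign $-1$ and all other arcs sign $+1$. Conditions (C), (P) and (X) hold, so the active bicoloured graph $G(D)$ has an admissible signature. It has a $K_{4,r}$ minor, so its genus tends to infinity with $r$. For $r\ge3$ it is nonplanar and has no bivalent vertices or unicoloured edges. The dimension hypothesis in Theorem 3(b) is therefore necessary.

**Uniqueness beyond active graphs.** In a disc, take two disjoint directed edges between boundary vertices, and subdivide each by a black vertex. Between them place a directed cycle of white vertices, with an outgoing edge to one or to both of the black vertices. Neither graph is active. The first has $\beta=0$, so its admissible signature is still unique up to gauge. The second has $\beta=1$ and exactly two gauge classes.

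**Constant signs of the minors are not enough.** Take sources $2,4,6$, sinks $1,3,5$ and one internal vertex $b$. Use the arcs $2\to1$, $4\to3$ and $6\to5$, an arc from each source to $b$, and an arc from $b$ to each sink. Give all arcs sign $+1$.

Then $M$ is a positive diagonal matrix plus a positive matrix of rank one. Its entries and principal minors are positive, and its other $2\times2$ minors are monomials up to sign. So all twenty maximal minors of $A$ are nonzero and have constant signs. But $d=8<9=\dim\mathrm{Gr}(3,6)$, so the image is a proper subset of the open set with these signs. The surjectivity in Theorem 3(a) thus depends on total nonnegativity, and not only on the absence of cancellation.
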